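# Attraction from frustration: a general criterion and bound states of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give analytic proofs that kinetic frustration binds holes and flipped spins (magnons) in a polarized Mott insulator. For infinite repulsion, a degenerate minimum of the hole band implies a hole-magnon bound state on every ladder and every planar periodic lattice, with arbitrary complex hopping. In higher dimensions it implies a bound state with finitely many magnons. For a class of lattices that includes the zigzag ladder and the triangular and kagome lattices, the pair dissociates exactly at $J=2t$. We then study zigzag ladders whose leg hopping is $\alpha$ times the rung hopping. For $0<\alpha\le 1/8$ and infinite repulsion, one hole binds every number of magnons. For every $n$, a bound state containing $n$ holes exists when $\alpha$ and $J$ are small enough. We derive the energy and size of the antiferromagnetic bag that these holes share, including the exact leading coefficients.

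## I. INTRODUCTION

### A. Motivation

A hole on a frustrated lattice can lower its kinetic energy by surrounding itself with antiferromagnetic correlations [1]. Near full polarization this binds it to magnons, as found for the triangular lattice in Refs. [2,3]. Morera, Bohrdt, Ho and Demler [4] studied the effect numerically on zigzag ladders and on square ladders with flux. They obtained clusters $n$H$m$M of $n\le2$ holes and $m$ magnons, described large clusters by a semiclassical spin bag, and expected the mechanism to extend to general frustrated models. The 1H1M and 1H2M states have since been observed with Rydberg atoms [5].

Later calculations found hole pairs on the triangular lattice [6,7], several holes in a common bag [8], and instability thresholds of particular lattices [9,10]. The exact results closest to ours concern corner-sharing triangles, where dimer spins are conserved. Kim found the one-hole ground state [11]. Peshcherenko *et al.* solved the one-hole sawtooth chain at every magnetization and obtained its level ordering and bag size [12]. Their evidence for two-hole binding is numerical, and they leave finite exchange open. Analytic solutions on the triangular ladder are announced in the bibliography of Ref. [13]. We have not seen them, and we claim no novelty for the 1H1M state on that ladder.

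Here we address two questions that calculations on individual lattices and clusters cannot settle. Which property of a lattice guarantees attraction? And is there a limit to the number of magnons or holes in a bound state?

### B. Overview of results

*General lattices.* Two independent Bloch states at the bottom of the hole band guarantee binding (Theorem 1). No assumption is made on the lattice symmetry, the unit cell or the hopping phases. The dissociation point $J\approx2t$ found in Ref. [4] is exact and common to a whole class of lattices (Theorem 2).

*One hole and many magnons.* On the zigzag ladder with $\alpha\le1/8$ and $J=0$, every 1H$m$M state is bound, and a long open ladder with one hole has a ground state of minimal spin (Theorem 3). Here the triangles share edges and the dimer spins are not conserved.

*Many holes.* At small $\alpha$ we derive the bag model from the $t$-$J$ Hamiltonian, with matching upper and lower bounds (Theorem 4). It follows that any prescribed number of holes can bind, even at infinite repulsion.

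Theorems 1 and 2 include the isotropic ladder $\alpha=1$. Theorems 3 and 4 do not.

## II. MICROSCOPIC MODEL

### A. $t$-$J$ models and bound states

We consider fermions with

$$
H=H_t+H_J=-\mathcal P\sum_{i\ne j,\sigma}t_{ij}\,c^\dagger_{j\sigma}c_{i\sigma}\,\mathcal P+\sum_{i<j}J_{ij}\Big(\mathbf S_i\cdot\mathbf S_j-\tfrac14n_in_j\Big),\tag{1}
$$

where $\mathcal P$ excludes double occupancy. The lattice is periodic in $d$ directions and has a finite unit cell, so a ladder of any width has $d=1$. The couplings are periodic and of finite range. The matrix $\hat t=(t_{ij})$ is Hermitian, and its nonzero entries connect the lattice. A hole hops from $j$ to $i$ with amplitude $t_{ij}$ and moves the spin from $i$ to $j$.

Reference [4] omits the density term. On the lattices of Theorems 2–4 this changes $H$ by a constant per hole and a hole-hole interaction of order $J$, which affects none of the statements.

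Let $E(n,m)$ be the bottom of the spectrum with $n$ holes and $m$ down spins on the infinite lattice. In particular, $\epsilon_0=E(1,0)$ is the bottom of the spectrum of $\hat t$. As in Ref. [4], we call $n$H$m$M *bound* if

$$
E(n,m)<E(n',m')+E(n-n',m-m')\tag{2}
$$

for every division into two nonempty parts. At $J=0$ we have $E(0,m)=0$. The norm of $H_J$ is $O(m\max|J_{ij}|)$, so a state that is bound at $J=0$ stays bound for small exchange.

### B. Zigzag ladder in squeezed space

Number the sites along the zigzag. Rungs $(x,x+1)$ carry hopping $t>0$ and exchange $J\ge0$. Legs $(x,x+2)$ carry hopping $\alpha t>0$ and exchange $J'$, with $0\le J'\le\alpha^2J$. The Hubbard value is $J'=\alpha^2J$. The gauge factor $(-1)^x$ turns the rung hopping into $-t$.

In squeezed space [14] the spins are numbered consecutively, skipping the holes. Let $P_y$ exchange spins $y$ and $y+1$, and put $e_y=1-P_y$. For holes at $x_1<\dots<x_n$, hole $a$ sits on the squeezed bond $y_a=x_a-a$.

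A rung hop leaves the spin sequence unchanged. A leg hop of hole $a$ across an occupied site $x$ applies $P_{x-a}$. A leg hop across another hole only gives a fermionic sign.

## III. BOUND STATES IN GENERAL LATTICES

### A. 1H1M: A criterion for attraction

**Theorem 1.** *Suppose that $\hat t\varphi=\epsilon_0\varphi$ has two linearly independent Bloch solutions, or one nonzero Bloch solution that vanishes at some site. Let $J_{ij}=0$.*

*(a) If $d\le2$, then 1H1M is bound.*

*(b) In every dimension, 1H$m$M is bound for some finite $m\ge1$.*

The proof constructs a state that has the threshold energy on average but is not an eigenstate. Hanisch *et al.* used this idea for spiral states on the triangular lattice [15]. We show that it works with a single magnon and on any lattice.

Let $\psi(i,j)$ be the amplitude for the hole at $i$ and the magnon at $j\neq i$. Then

$$
(H_t\psi)(i,j)=\sum_{l\ne j}t_{il}\,\psi(l,j)+t_{ij}\,\psi(j,i).\tag{3}
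$$

If some Bloch solution $\varphi$ has zeros, let $v$ be the indicator function of its zero set and put $\chi=0$. Otherwise take independent solutions $\varphi,\chi$ and put $v_j=\chi_j^*/\varphi_j^*$. In both cases $v$ is bounded, $\varphi^*v=\chi^*$, and $\hat t\chi=\epsilon_0\chi$. For $\psi(i,j)=\varphi_iv_j$, Eq. (3) gives

$$
r(i,j)\equiv[(H_t-\epsilon_0)\psi](i,j)=t_{ij}\,\varphi_j\,(v_i-v_j).\tag{4}
$$

The residual $r$ vanishes unless the two particles are within hopping range. It is not identically zero, because the lattice is connected. In the first case some bond joins a zero of $\varphi$ to a nonzero site, and in the second $v$ is not constant. Moreover, for every $j$,

$$
\sum_i\varphi_i^*\,r(i,j)=\varphi_j\,\epsilon_0\,(\chi_j^*-\varphi_j^*v_j)=0.\tag{5}
$$

Thus $\langle\psi,r\rangle=0$, and admixing $-r$ lowers the energy below $\epsilon_0$. Appendix A makes this state normalizable and proves part (b).

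On a finite connected cluster no further step is needed. The Nagaoka ferromagnet can therefore be a one-hole ground state only if the lowest hole orbital is nondegenerate and has no node.

### B. Critical exchange

**Theorem 2.** *Let $d\le2$ and $t_{ij}\ge0$, with $\sum_jt_{ij}$ independent of $i$. Let $J_{ij}=\lambda t_{ij}$ with $\lambda\geq0$. Suppose there are two independent Bloch solutions at $\epsilon_0$, one of them without zeros. Then 1H1M is bound if and only if $\lambda<2$.*

Reference [4] attributed dissociation on the zigzag ladder to a cancellation between hole-magnon exchange and superexchange. Appendix A turns that observation into a proof for this class of lattices, covering all total momenta.

### C. Examples

*Zigzag ladder.* The band $2t(\cos k+\alpha\cos2k)$ has two minima for $\alpha>1/4$. Appendix B 1 treats $\alpha\le1/4$ directly. At $J=0$ the pair is therefore bound for every $\alpha>0$.

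*Square ladder with flux.* For equal rung and leg hopping and flux $0\le\Phi\le\pi$, the minimum splits when $2\sin^2(\Phi/2)>\cos(\Phi/2)$. Theorem 1 applies above this point, $\Phi_c\approx0.43\pi$.

*Planar lattices in a magnetic field.* At any rational, noninteger number of flux quanta per cell, the two magnetic translations do not commute. Every level is then degenerate, so the pair is bound at $J=0$ however small the flux is.

*Geometric frustration.* With uniform positive nearest-neighbor couplings, Theorem 2 gives the critical value $J=2t$ for the isotropic zigzag ladder and for the triangular and kagome lattices. Theorem 1(b) covers the fcc lattice.

The criterion is sufficient but not necessary. For a square lattice with one frustrating diagonal $t'$ it applies when $t'>t/2$, whereas Ref. [9] finds binding above $t'\approx0.42t$. That finite threshold also indicates that frustration alone does not suffice.

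## IV. MULTI-PARTICLE BOUND STATES IN THE ZIGZAG LADDER

### A. 1H$m$M: Any number of magnons

**Theorem 3.** *Let $0<\alpha\le1/8$ and $J=0$.*

*(a) On an open ladder with one hole and $L\ge2\lceil1/\alpha\rceil$ spins, the lowest energy at total spin $S$ increases strictly with $S$.*

*(b) On the infinite ladder, $E(1,m+1)<E(1,m)$ for all $m\ge0$. Hence every 1H$m$M state is bound.*

The frustrated signs prevent a direct Perron-Frobenius argument for $H$. However, the Green function of a bare hole is positive at the relevant energies, and the rest of $H$ has a definite sign in a valence-bond basis. Appendix B combines these two facts.

### B. $n$H$m$M: The antiferromagnetic bag

We use a Zeeman field $h$ as a Lagrange multiplier for the magnon number:

$$
\Omega_n(h)=\inf_m\,[E(n,m)+hm].\tag{6}
$$

For small $\alpha$ the undoped ladder saturates at $h=2J$. For $h\ge2J$, $h>0$, define

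$$
\epsilon_{\rm AF}=-2t-2\alpha t(2\ln2-1),\qquad b=\frac h2-J\ln2,
$$

$$
S_n=\sum_{k=1}^nk^2,\qquad R_n=\Big(\frac{2\pi^2tS_n}{b}\Big)^{1/3},\qquad
\eta=\Big(\frac{\alpha^2t}{b}\Big)^{2/3}+\Big(\frac{b}{\alpha^{3/2}t}\Big)^{1/3}.\tag{7}
$$

The parameter $\eta$ is small when $\alpha^2\ll b/t\ll\alpha^{3/2}$.

**Theorem 4.** *For each $n\ge1$ there are constants $\eta_n,C_n>0$ such that, whenever $\eta\le\eta_n$,*

$$
\Big|\Omega_n-n\epsilon_{\rm AF}-\tfrac32bR_n\Big|\le C_n\sqrt\eta\;bR_n.\tag{8}
$$

Here $\epsilon_{\rm AF}$ is, to first order in $\alpha$, the energy of a slow hole in the ground state of a Heisenberg chain. The constant $b$ is the cost per site of that state. The term $\frac32bR_n$ is the minimum over $R$ of $\pi^2tS_n/R^2+bR$, the energy of $n$ fermions in a bag of length $R$.

This balance underlies the one-hole estimate of Ref. [4] and older arguments for shared ferromagnetic bubbles [16]. The main content of Theorem 4 is the lower bound. It holds for all states, including those with several bags or with entanglement between spin and charge. The proof is in Appendix C.

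### C. Hole pairing and clustering

**Corollary.** *For every $n$ there is $c_n>0$ such that, if $0<\alpha\le c_n$ and $0\le J\le c_n\alpha^{3/2}t$, some $n$H$m$M state is bound.*

To prove this, set $b=\kappa\alpha^{3/2}t$. Choosing first $\kappa$ and then $c_n$ small makes $\eta$ as small as we wish and ensures $h>2J$. By Eq. (C5), $E(n,m)+2Jm$ is bounded below, and it is nonnegative for $n=0$. The infimum in Eq. (6) is therefore attained at some $m_n$. Since $E(0,m')+hm'>0$ for $m'\geq1$, the state with $m_n$ magnons is stable against the emission of magnons.

Next, $S_n/n^3=(1+1/n)(2+1/n)/6$ decreases strictly with $n$. Hence $S_n^{1/3}<S_k^{1/3}+S_{n-k}^{1/3}$ for $0<k<n$. For small $\eta$, Eq. (8) gives $\Omega_n<\Omega_k+\Omega_{n-k}$. This implies Eq. (2) for every division of the holes and magnons. ∎

In particular, the pair binding energy is

$$
2\Omega_1-\Omega_2=\tfrac32\,(2-5^{1/3})\,(2\pi^2tb^2)^{1/3}\,[1+O(\sqrt\eta)]\approx1.18\,(tb^2)^{1/3}.\tag{9}
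$$

With the above choice of $b$ it is proportional to the leg hopping $\alpha t$, and it survives at $J=0$.

The magnon number follows from $\Omega_n(h')\le\Omega_n(h)+(h'-h)m_n$. If $h-2J\ge2b\eta^{1/4}$, we may apply Eq. (8) at $h'=h\pm2b\eta^{1/4}$. This gives $m_n=\frac12R_n[1+O(\eta^{1/4})]$. At the lowest such field $b\simeq(1-\ln2)J$. For $\alpha^2\ll J/t\ll\alpha^{3/2}$ we thus obtain

$$
m_n\simeq\Big[\frac{\pi^2S_n}{4(1-\ln2)}\,\frac tJ\Big]^{1/3}\approx2.00\,\Big(\frac{S_nt}{J}\Big)^{1/3}.\tag{10}
$$

In this regime, Eq. (10) proves the exponent proposed in Ref. [4], fixes its coefficient, and extends it to $n$ holes.

## V. BOSONIC SYSTEMS

With one hole, statistics enters only through the hole hopping matrix. With several holes on the zigzag ladder it also fixes the sign of a hop across another hole, and Appendix C bounds that term in absolute value. All four theorems therefore hold for hard-core bosons with the same hole hopping and exchange. Under the $H\to-H$ correspondence of Ref. [4] they give antibound states of Bose mixtures.

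## VI. SUMMARY AND OUTLOOK

A degenerate hole band minimum forces attraction on any periodic lattice at infinite repulsion. On anisotropic zigzag ladders we showed that one hole binds any number of magnons, that any prescribed number of holes can bind, and that the bag model becomes asymptotically exact.

Whether Theorem 3 holds at $\alpha=1$ remains open, since the bare Green function oscillates there. Theorem 4 is asymptotic, and we have not estimated its constants or made them uniform in $n$. Uniform bounds would be a step toward proving the phase separation seen in Ref. [8].

## APPENDIX A: HOLE-MAGNON BINDING ON GENERAL LATTICES

### 1. Proof of Theorem 1(a)

The trial function of Sec. III A has a definite total momentum $Q$. At fixed $Q$ the scalar product sums over $j$ in one cell and all $i\ne j$. The Hamiltonian depends continuously on $Q$, so a normalizable trial function at one $Q$ bounds $E(1,1)$ from above.

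Let $A=H-E(1,0)-E(0,1)$. Let $F$ be a real, finitely supported function of the distance between the cells of $i$ and $j$, equal to 1 up to twice the hopping range. Consider the sum of $(F_\mu-F_\nu)^2$ over configurations $\mu,\nu$ connected by $A$. For $d\le2$ it can be made arbitrarily small. A linear ramp of length $L$ gives $O(1/L)$ in $d=1$, and a logarithmic ramp gives $O(1/\ln L)$ in $d=2$.

If $\psi$ is bounded and $A\psi$ is supported within hopping range, then

$$
\langle F\psi,AF\psi\rangle={\rm Re}\langle\psi,A\psi\rangle-\tfrac12\sum_{\mu,\nu}\psi_\mu^*A_{\mu\nu}\psi_\nu(F_\mu-F_\nu)^2={\rm Re}\langle\psi,A\psi\rangle+o(1).\tag{A1}
$$

For $\psi=\varphi_iv_j$ the right side is $o(1)$ by Eq. (5). Since $F=1$ on the support of $Ar$, we also have $\langle r,AF\psi\rangle=\|r\|^2$. The state $\xi=F\psi-r/\|A\|$ therefore satisfies

$$
\langle\xi,A\xi\rangle\le o(1)-\|r\|^2/\|A\|,
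$$

which is negative for large $L$. ∎

### 2. Proof of Theorem 1(b)

Put $N_i=(1+|v_i|^2)^{1/2}$ and $|z_i\rangle=(|{\uparrow}\rangle+v_i|{\downarrow}\rangle)/N_i$. Let $\Lambda$ be a cube of $L^d$ cells. Place the spinor $z_j$ on every site in $\Lambda$ or within hopping range of it, and up spins elsewhere. Let $|i;z\rangle$ be this product state with a hole at $i$, and set

$$
\Psi=\sum_{i\in\Lambda}\varphi_iN_i\,|i;z\rangle .
$$

This state has bounded magnon number, and $\|\Psi\|^2=\sum_{i\in\Lambda}(|\varphi_i|^2+|\chi_i|^2)\propto L^d$. A hop from $j$ to $i$ contributes the overlap $\langle z_j|z_i\rangle$, so

$$
\langle\Psi,H_t\Psi\rangle=\sum_{i,j\in\Lambda}t_{ij}(\varphi_i^*\varphi_j+\chi_i^*\chi_j)=\epsilon_0\|\Psi\|^2+O(L^{d-1}).\tag{A2}
$$

Now replace $z_j$ in $|i;z\rangle$ by its orthogonal spinor. The resulting states, labeled by $(i,j)$, are orthonormal and orthogonal to $\Psi$. For $j\in\Lambda$ their overlap with $H_t\Psi$ has modulus $|r(i,j)|/N_i$. This quantity is periodic and not identically zero. Hence $\|(H_t-\epsilon_0)\Psi\|^2\ge cL^d$ with $c>0$.

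The one-hole operator $H_t$ is bounded uniformly in the magnon number. If $H_t\ge\epsilon_0$ held in every sector, we would have

$$
\|(H_t-\epsilon_0)\Psi\|^2\le\|H_t-\epsilon_0\|\,\langle\Psi,(H_t-\epsilon_0)\Psi\rangle=O(L^{d-1}),
$$

a contradiction. So $E(1,m)<\epsilon_0$ for some $m$, and the smallest such $m$ satisfies Eq. (2). ∎

### 3. Proof of Theorem 2

A free magnon has $E(0,1)=\frac\lambda2(\epsilon_0-\sum_jt_{ij})$. Setting $\psi(i,i)=0$, we find for $i\ne j$

$$
(A\psi)(i,j)=\Big[(\hat t-\epsilon_0)\otimes1+\tfrac\lambda2\,1\otimes(\hat t-\epsilon_0)\Big]\psi\,(i,j)+t_{ij}\Big[\psi(j,i)+\tfrac\lambda2\psi(i,j)\Big].\tag{A3}
$$

The last term accounts for the exchange bond removed by the hole. For $\lambda\ge2$ both brackets define nonnegative operators, so there is no binding.

For $\lambda<2$ take $\psi(i,j)=\varphi_i\chi_j-\chi_i\varphi_j$, where $\varphi$ has no zeros. The first bracket annihilates $\psi$, and

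$$
\langle\psi,A\psi\rangle=-\Big(1-\frac\lambda2\Big)\sum t_{ij}|\psi(i,j)|^2 .
$$

This is strictly negative, because $\chi/\varphi$ changes across some bond. Equation (A1) completes the proof. ∎

## APPENDIX B: ONE HOLE AND MANY MAGNONS

Set $t=1$ and $J=0$. For $\alpha\le1/4$ we have $\epsilon_0=-2+2\alpha$. On an open ladder with spins $1,\dots,L$, the hole has squeezed position $j\in\{0,\dots,L\}$, and

$$
H=H_0-V,\qquad V=\alpha\sum_{j=1}^{L-1}\big(|j+1\rangle\langle j-1|+{\rm h.c.}\big)\,e_j.\tag{B1}
$$

Here $H_0\geq\epsilon_0$ is the restriction of $-(T+T^{-1})+\alpha(T^2+T^{-2})$ to this interval, and $T$ shifts the hole. The norms of the rung and leg hopping terms give $H\ge-2-2\alpha$. Let $F_L(m)$ be the lowest energy at total spin $L/2-m$.

### 1. The first magnon

Let $\alpha\le1/4$, $D=\lceil1/\alpha\rceil$ and $L\ge2D$. Put a singlet on spins $D,D+1$, with all other spins up. Give the hole the wavefunction $f(j)=\max(1-|j-D|/D,0)$. Then

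$$
\langle H_0-\epsilon_0\rangle\le\sum_j|f(j+1)-f(j)|^2=\frac2D\le2\alpha,\qquad
\langle V\rangle\ge4\alpha\Big(1-\frac1D\Big)^2\ge\frac{9\alpha}4 .
$$

There is therefore a $\gamma>0$, depending only on $\alpha$, such that

$$
E(1,1)\le F_L(1)\le\epsilon_0-\gamma<F_L(0).\tag{B2}
$$

### 2. Positivity of the hole Green function

**Lemma 1.** *Let $0<\alpha\le1/8$ and $-2-2\alpha\le E<\epsilon_0$. All entries of $G=(H_0-E)^{-1}$ are positive, and $G_{ji}\ge\frac13(\alpha/2)^{|i-j|}$ for $0<j<L$.*

*Proof.* On the full line, $H_0-E=\alpha X^2-X-2\alpha-E$ with $X=T+T^{-1}$. The discriminant is at least $1-8\alpha\ge0$. The polynomial is positive at $X=2$ and has its vertex at $1/(2\alpha)>2$. Its roots therefore exceed 2 and sum to $1/\alpha$. Write them as $z+1/z$ and $w+1/w$, with $\alpha<z,w<1$. Then

$$
H_0-E=\frac{\alpha}{zw}(1-zT)(1-zT^{-1})(1-wT)(1-wT^{-1}).\tag{B3}
$$

By the lemma behind Descartes' rule of signs, each factor raises the number of sign changes of a nonzero, finitely supported sequence by at least one.

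Let $g_j=G_{ji}$, extended by zero. Applying Eq. (B3) to $g$ gives a sequence supported on the five points $-2,-1,i,L+1,L+2$. That sequence has at most four sign changes. It follows that $g$ has none, that $u_j=g_j-zg_{j-1}$ has exactly one, and that all five entries are nonzero.

Since $g_i\ge1/(H_0-E)_{ii}=1/|E|\ge1/3$, we have $g\ge0$. The outermost entries are $\alpha g_0$ and $\alpha g_L$, so $g_0,g_L>0$. Once $u_j<0$, we have $g_k\le zg_{k-1}$ for all $k\ge j$. An interior zero would then force $g_L=0$, so $g>0$ on the whole interval.

Finally let $i<j<L$. If $u_j\ge0$, then $g_j\ge\alpha g_{j-1}$. Otherwise $g_{j+2}\le g_j$, and the equation at $j+1$,

$$
\alpha g_{j-1}-g_j+|E|g_{j+1}-g_{j+2}+\alpha g_{j+3}=0,
$$

gives $\alpha g_{j-1}\le2g_j$. Iteration proves the bound for $j>i$, and reflection proves it for $j<i$. ∎

### 3. Valence-bond basis

We use the basis of Ref. [17], in the spirit of its application to level ordering in Ref. [18]. A pattern $\pi$ consists of $m$ noncrossing singlet arcs and $L-2m$ unpaired up spins, none of which lies under an arc. These patterns form a basis of the states with $S=S^z=L/2-m$.

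After the Marshall sign transformation each arc is $|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle$, so all overlaps between patterns are nonnegative. The operator $e_j$ acts as follows.

- If $j$ and $j+1$ are paired with each other, it multiplies the pattern by 2.
- If they are paired with $a$ and $a'$, it creates the arcs $(j,j+1)$ and $(a,a')$.
- If one is unpaired and the other is paired with $a$, it creates the arc $(j,j+1)$ and leaves $a$ unpaired.
- If both are unpaired, it gives zero.

Suppose that $E=F_L(m)\le\epsilon_0-\gamma$. On this sector $G^{-1}-V$ is nonnegative and has a kernel. The eigenvalues of $GV$ are therefore real, and the largest is 1. The matrix of $GV$ in the basis $|j,\pi\rangle$ has nonnegative entries. By the Perron-Frobenius theorem its spectral radius is an eigenvalue, hence equals 1, and has a nonnegative eigenvector. We obtain

$$
\Psi=\sum_{j,\pi}\psi(j,\pi)\,|j,\pi\rangle,\qquad\psi\ge0,\qquad\Psi=GV\Psi,\qquad H\Psi=E\Psi.\tag{B4}
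$$

Let $\iota_k$ be the linear map that joins the $k$th and $(k+1)$th unpaired spins of a pattern by an arc. The first three rules preserve the order of the unpaired spins. Consequently $e_j\iota_k\pi=\iota_ke_j\pi$ unless both $j$ and $j+1$ are unpaired in $\pi$. In that remaining case $e_j\pi=0$, while $e_j\iota_k\pi$ is a nonnegative multiple of a pattern. It equals $2\iota_k\pi$ when $j$ is the $k$th unpaired spin.

Using $(H-E)\iota_k\Psi=-(V\iota_k-\iota_kV)\Psi$ and dropping nonnegative overlaps, we get

$$
\langle\iota_k\Psi,(H-E)\iota_k\Psi\rangle\le-4\alpha D_k,\qquad D_k={\sum_\pi}'\,\psi(j-1,\pi)\,\psi(j+1,\pi).\tag{B5}
$$

The sum runs over patterns whose $k$th and $(k+1)$th unpaired spins are neighbors, at positions $j$ and $j+1$.

### 4. Proof of Theorem 3(a)

By Lemma 1 and Eq. (B4), a pattern that occurs in $\Psi$ does so at every hole position. The set of occurring patterns is then closed under the first three rules.

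Suppose $2m+2\le L$. The third rule moves an unpaired spin past an adjacent arc, and repeating it brings two unpaired spins together. Thus some $D_k$ is positive, and Eq. (B5) gives $F_L(m+1)<F_L(m)$. Induction from Eq. (B2) proves the claim. ∎

### 5. Proof of Theorem 3(b)

Equation (B2) settles $m=0$. Fix $m\ge1$ and take $L$ large. Below, $c$ and $C$ denote positive constants that depend only on $m$ and $\alpha$.

*Gain from one more magnon.* Let $s(i,\pi)\ge0$ be the coefficients of $V\Psi$, so that $\psi=Gs$. In any pattern at most $4m$ bonds touch a paired spin. For each $i$ there is therefore a bond $j\in[2,L-2]$ between two unpaired spins, with $|j-i|\le4m+2$. For this bond Lemma 1 gives

$$
\psi(j-1,\pi)\,\psi(j+1,\pi)\ge c\,s(i,\pi)^2.
$$

Each bond is used for at most $8m+5$ values of $i$. Since $\|G\|\le1/\gamma$, summation gives

$$
\sum_kD_k\ge c\sum s^2\ge c\,\gamma^2\sum\psi^2 .
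$$

Each $\iota_k\pi$ contains $2^{m+1}$ spin configurations. Its arcs have length at most $2m+1$, so a given configuration occurs in $\iota_k\pi$ for at most $C$ patterns $\pi$. The Cauchy-Schwarz inequality then gives $\|\iota_k\Psi\|^2\le C\sum\psi^2$. There are fewer than $L$ values of $k$. Choosing the best one in Eq. (B5), we obtain

$$
F_L(m+1)\le F_L(m)-c/L.\tag{B6}
$$

*Cost of confinement.* Let $\zeta(j)\propto\sin[\pi(j+1)/(L+2)]$ on $0\le j\le L$, with $\sum\zeta^2=1$, and let $\zeta_a$ be its translates. For $|j-j'|\le2$ we have $\sum_a\zeta_a(j)\zeta_a(j')=1-O(L^{-2})$. Any normalized 1H$m$M state $\Xi$ on the infinite ladder therefore obeys

$$
\sum_a\langle\zeta_a\Xi,H\zeta_a\Xi\rangle=\langle\Xi,H\Xi\rangle+O(L^{-2}),\qquad\sum_a\|\zeta_a\Xi\|^2=1 .
$$

In each term $H$ acts as on an open ladder with at most $m$ magnons. By part (a), $F_L(m)\le E(1,m)+C/L^2$.

States of the open ladder are also trial states for the infinite one. Hence

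$$
E(1,m+1)\le F_L(m+1)\le E(1,m)+\frac C{L^2}-\frac cL,
$$

and the right side is below $E(1,m)$ for large $L$. ∎

## APPENDIX C: DERIVATION OF THE SPIN BAG MODEL

Set $t=1$. Constants $C$ depend only on $n$. Choose $\delta=\sqrt\eta$ and $\ell=\lceil\alpha^{-1/3}\rceil$. The definition of $\eta$ implies

$$
\alpha^{4/3}\le\eta\,b^{2/3},\qquad b\,\alpha^{-1/2}\le\eta\,b^{2/3},\qquad\alpha\le\eta^9.\tag{C1}
$$

Also $2J\le h\le7b$. For the window of spins $x+1,\dots,x+\ell$, let $M_x$ be its magnon number, and define

$$
p_x=1-\frac{2M_x}{\ell},\qquad\bar e_x=\frac1{\ell-1}\sum_{y=x+1}^{x+\ell-1}e_y .
$$

### 1. Input from the Heisenberg chain

Let $E_N$ be the ground-state energy of $\sum\mathbf S_y\cdot\mathbf S_{y+1}$ on a ring of even length $N$. We use two published results.

- The energy density satisfies $E_N/N\to\frac14-\ln2$ [19].
- Gaussian domination [20], with the same real field $\theta$ on every bond, gives $\sum\mathbf S_y\cdot\mathbf S_{y+1}-2\theta S^z_{\rm tot}+N\theta^2/2\ge E_N$.

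Optimizing $\theta$ in each sector shows that the energy is at least $E_N+2(S^z_{\rm tot})^2/N$.

Tile a long ring with copies of a state of $k$ spins that has polarization $p=2S^z/k$. The connecting bonds have $e_y\ge0$, so on an open chain

$$
\sum_{y=1}^{k-1}e_y\le k\,(2\ln2-p^2).\tag{C2}
$$

Conversely, restrict the translation-averaged ground state of a long ring to $k$ sites. This shows that the largest eigenvalue of the left side is at least $2(k-1)\ln2$.

### 2. Hopping energy

Write a normalized state as a spin-valued function $\Psi(x_1,\dots,x_n)$, extended by zero outside $x_1<\dots<x_n$. Let $T_a$ shift $x_a$ by one, and put

$$
K=\sum_a\|(T_a-1)\Psi\|^2\le4n .
$$

Rung hopping contributes $K-2n$.

A hop across another hole connects configurations with adjacent holes. The weight of configurations with $x_{a+1}=x_a+1$ is at most $\|(T_a-1)\Psi\|^2$. These hops therefore contribute at most $2\alpha K$ in absolute value.

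The remaining leg hops contribute $2\alpha\sum_a{\rm Re}\langle T_a^{-1}\Psi,P_{y_a}T_a\Psi\rangle$. Shifting the summation variable $x_a$ by $s\ge1$ gives

$$
\langle T_a^{-1}\Psi,P_{y_a}T_a\Psi\rangle=\langle T_a^{s-1}\Psi,P_{y_a+s}T_a^{s+1}\Psi\rangle .
$$

This differs from $\langle P_{y_a+s}\rangle$ by at most $2s\sqrt K$. Averaging over $a<s<a+\ell$, we obtain

$$
\Big|\langle H_t\rangle-n(2\alpha-2)-K+2\alpha\sum_a\langle\bar e_{x_a}\rangle\Big|\le C\alpha\ell\sqrt K.\tag{C3}
$$

### 3. Magnetic energy

Let $\nu_y$ be the magnon number of spin $y$, and $M=\sum_y\nu_y$. Define

$$
q_y=2(\nu_y+\nu_{y+1})-e_y,\qquad w_y=\frac h2(\nu_y+\nu_{y+1})-\frac J2e_y .
$$

Then $w_y\ge\frac J2q_y\ge0$. The second-neighbor operator $e'_y=1-P_{y,y+2}$ satisfies

$$
e'_y\le2(q_y+q_{y+1}).\tag{C4}
$$

For one magnon on the three spins, Eq. (C4) reads $|a_1-a_3|^2\le2|a_1+a_2|^2+2|a_2+a_3|^2$. For two magnons, with $a_i$ the amplitude of the up spin, the right side is at least $8(|a_1|^2+|a_3|^2)$. In the other two sectors $e'_y=0$.

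Each exchange bond contributes a nonpositive operator. In squeezed space the holes remove some of these bonds and add at most $n$ bonds of strength $J'$. Using $J'\le\alpha^2J$ and Eq. (C4), we find

$$
(1-4\alpha^2)\sum_yw_y-nJ'\;\le\;H_J+hM\;\le\;\sum_yw_y+nJ.\tag{C5}
$$

Write $\sum_yw_y=\sum_x\bar w_x$, where $\bar w_x\ge0$ is the average over the window at $x$. This operator commutes with $M_x$. By Eq. (C2),

$$
(\ell-1)\bar w_x\ge h(M_x-1)-J\ell\ln2 .
$$

On sectors with $p_x\le\delta$ we therefore have $\bar w_x\ge b(1-C\delta)$.

For each spin configuration, define the bag as the finite set $B=\{x:p_x\le\delta\}$. Its size $|B|$ is a diagonal operator, and

$$
H_J+hM\ge b(1-C\delta)\,|B|-Cb.\tag{C6}
$$

### 4. Fermions in a bag of arbitrary shape

**Lemma 2.** *Let $B\subset\mathbb Z$ be finite, $u>0$ and $D=\lceil u^{-1/2}\rceil$. The $k$th min-max value of*

$$
\mathcal Q(f)=\sum_x|f(x+1)-f(x)|^2+u\sum_{x\notin B}|f(x)|^2
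$$

*is at least $\pi^2/(|B|/k+6D)^2$.*

*Proof.* First let $k=1$. Put $N=|B|+D$ and $Y=\sum_{x\notin B}|f(x)|^2$, and let $s$ be the $N$th largest value of $|f|$. At least $D$ sites outside $B$ have $|f|\ge s$, so $Ds^2\le Y$.

Split $|f|=f_1+f_2$, with $f_2=\min(|f|,s)$. Then $\|f_2\|^2\le|B|s^2+Y\le NY/D$. The function $f_1$ is supported on at most $N-1$ sites, so

$$
2\sin\frac{\pi}{2N}\,\|f_1\|\le\|\nabla f_1\|\le\|\nabla f\| .
$$

The Cauchy-Schwarz inequality and $\sin^{-2}\theta\le\theta^{-2}+1$ now give

$$
\|f\|^2\le\Big(\frac{N^2}{\pi^2}+\frac14+ND\Big)\mathcal Q(f)\le\frac{(N+5D)^2}{\pi^2}\,\mathcal Q(f).
$$

For general $k$, choose $k-1$ sites whose removal leaves intervals with at most $|B|/k$ points of $B$ each. On functions vanishing at these sites, $\mathcal Q$ splits into a sum over the intervals. Apply the case $k=1$ to each interval and use the min-max principle. ∎

The antisymmetric extension of a hole wavefunction has the same kinetic and potential energy per unit norm. Summing the lowest $n$ min-max values, the energy of $n$ holes in this potential is at least $\pi^2S_n/(|B|+6nD)^2$.

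### 5. Lower bound

By Eq. (C2), $\bar e_x\le2\ln2-p_x^2+C/\ell$. Outside the bag $p_x^2\ge\delta^2$. We also have $C\alpha\ell\sqrt K\le\delta K+C'\alpha^2\ell^2/\delta$. With $u=2\alpha\delta^2$, Eqs. (C3) and (C6) give

$$
\langle H+hM\rangle-n\epsilon_{\rm AF}\ge(1-C\delta)\Big[K+u\sum_a\langle\mathbf 1_{x_a\notin B}\rangle+b\langle|B|\rangle\Big]-C\Big(\frac\alpha\ell+\frac{\alpha^2\ell^2}{\delta}+b\Big).\tag{C7}
$$

The expression in square brackets is diagonal in the squeezed spin configuration, so Lemma 2 applies to each configuration separately. With $R=|B|+6nD$, the bracket is at least

$$
\min_{R>0}\Big(\frac{\pi^2S_n}{R^2}+bR\Big)-6nDb=\tfrac32bR_n-6nDb .
$$

By Eq. (C1), each of $\alpha/\ell$, $\alpha^2\ell^2/\delta$, $b$ and $Db$ is at most $C\delta b^{2/3}$. Since $bR_n\propto b^{2/3}$, this proves the lower bound in Eq. (8), uniformly in the magnon number.

### 6. Upper bound

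Let $R=\lceil R_n\rceil$, which exceeds $n$ for small $\eta$. Put the holes in the Slater determinant of the orbitals $\sin(\pi kx/R)$, $k=1,\dots,n$, supported on $0\le x\le R$. Then $K\le\pi^2S_n/R_n^2$.

Let $L\in\{R+\ell,R+\ell+1\}$ be even. Put spins $1,\dots,L$ in an $S^z=0$ ground state of the open Heisenberg chain, and all other spins up. This state has $L/2$ magnons and

$$
\sum_{y=1}^{L-1}\langle e_y\rangle\ge2(L-1)\ln2 .
$$

For $0<x<R$, apply Eq. (C2) to the bonds on either side of the window at $x$ and subtract. This leaves $(\ell-1)\langle\bar e_x\rangle\ge2(\ell-3)\ln2$.

Equation (C5) gives $\langle H_J+hM\rangle\le bL+Cb$. Combining this with Eq. (C3), we obtain

$$
\Omega_n\le n\epsilon_{\rm AF}+\tfrac32bR_n+C\Big(b\ell+\frac\alpha\ell+\alpha\ell\,b^{1/3}\Big).
$$

By Eq. (C1) the last term is at most $C\delta b^{2/3}$. This completes the proof of Theorem 4. ∎
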